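\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\rme}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\calI}{\mathcal I}
\newcommand{\calM}{\mathcal M}
\newcommand{\CC}{\mathscr C}
\newcommand{\ls}{|\partial\phi|}
\newcommand{\rls}{|\partial^-\phi|}
\newcommand{\sto}{\stackrel{\sigma}{\to}}

\begin{document}

\title[A short proof of the WED principle]{A short proof of the Weighted Energy-Dissipation\\ principle in metric spaces}
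\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi, Savar\'e, Segatti, and Stefanelli proved that, in a complete metric space, minimizers of the Weighted Energy-Dissipation (WED) functional converge along subsequences to curves of maximal slope. We give a short, self-contained proof of their theorem, with the same hypotheses and conclusions. Earlier proofs test the functional with a gradient flow, whose existence is imported from the classical theory. We test it instead with a curve that descends at a constant rate for a short time, and we construct this curve by minimizing over small balls. No inner variations and no analysis of the value function are needed.
\end{abstract}

\maketitle

\section{Introduction}

The abstract theory of gradient flows was first developed for convex energies in Hilbert spaces \cite{Bre73}. Its extension to a metric space $(X,\sfd)$ is due to \textsc{De Giorgi} and his school \cite{DMT80,MST89}, who replaced the equation $u'=-\nabla\phi(u)$ by the notion of \emph{curve of maximal slope}. Such curves are usually obtained from the Minimizing Movement scheme \cite[Chaps.~2, 3]{AGS08}, whose limits satisfy the energy-dissipation inequality
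\begin{equation}\label{edi-intro}
\int_0^t\Big(\frac12|u'|^2(s)+\frac12\rls^2(u(s))\Big)\dd s+\phi(u(t))\le\phi(u(0))\qquad\text{for all }t\ge0.
\end{equation}
Here $|u'|$ is the metric derivative and $\rls$ is the relaxed slope of the energy $\phi$.

A different approximation consists in minimizing, over whole trajectories, the \emph{WED functional}
\begin{equation}\label{wed}
\calI_\eps[w]:=\int_0^\infty\rme^{-t/\eps}\Big(\frac12|w'|^2(t)+\frac1\eps\phi(w(t))\Big)\dd t
\end{equation}
and then letting $\eps\downarrow0$. Functionals of this kind were used by \textsc{Ilmanen} \cite{Ilm94} for mean curvature flow and by \textsc{Conti \& Ortiz} \cite{CO08} for microstructure evolution. A second-order analogue appears in the proof by \textsc{Serra \& Tilli} \cite{ST12} of De Giorgi's conjecture on nonlinear waves. Convergence for $\lambda$-convex energies in Hilbert spaces is due to \textsc{Mielke \& Stefanelli} \cite{MS11}, and the general metric theorem to \textsc{Rossi, Savar\'e, Segatti, \& Stefanelli} \cite{RSSS19}. Recently, \textsc{Gobbino \& Quattrocchi} \cite{GQ26} gave a proof for the unrelaxed slope, assuming compactness in the metric topology and additional continuity properties of the energy and its slope.

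The purpose of this note is to give an elementary proof of the theorem of \cite{RSSS19} in its full generality.

\subsubsection*{\bf The known proofs}
Both \cite{RSSS19} and \cite{GQ26} rest on the value function $V_\eps(x):=\inf\{\calI_\eps[w]:w(0)=x\}$ and on the identity
\begin{equation}\label{id-intro}
-\frac{\mathrm d}{\mathrm dt}V_\eps(u_\eps(t))=\frac12|u_\eps'|^2(t)+\frac{\phi(u_\eps(t))-V_\eps(u_\eps(t))}{\eps},
\end{equation}
which holds along minimizers $u_\eps$. Both derive the a priori bounds from an inner variation equation, and both prove a $\Gamma$-$\liminf$ inequality for $V_\eps$.

The real difficulty is to bound the last term in \eqref{id-intro} from below by half the squared slope, in the limit. This amounts to an upper bound for $V_\eps$ and so calls for a good competitor. However, $X$ is not assumed to contain any nonconstant curve. In \cite[Prop.~5.4]{RSSS19} the competitor is a curve that already satisfies \eqref{edi-intro}, supplied by the Minimizing Movement theory. In \cite[Lemma~1]{GQ26} it is a curve of maximal slope, supplied by the classical existence theorem. Thus both proofs rely on the existence theory for metric gradient flows.

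\subsubsection*{\bf A simpler competitor}
Our proof is based on three observations.

First, the weight $\rme^{-t/\eps}$ concentrates on times of order $\eps$, so the competitor need not adapt its speed to the slope. If the slope exceeds a constant $a$ near a point, it suffices to move with speed at most $a$, losing energy at rate $a^2$, and to stop at time $\sqrt\eps$. This already gains $\eps a^2/2$ to leading order, which is the sharp amount. Such a curve can be constructed in a few lines (Lemma~\ref{le:descent}).

Second, we only need the \emph{remaining cost} $v_\eps(t):=\calI_\eps[u_\eps(t+\cdot)]$ of the given minimizer. For this function \eqref{id-intro} is just the derivative of an integral. Comparison with a constant curve shows that its last term is nonnegative, and the a priori bounds follow without inner variations.

Third, the same bounds show that $\phi(u_\eps)-v_\eps=O(\eps)$ in $L^1_\loc$. Along a subsequence, this gives both compactness and the lower limit of $v_\eps$ at almost every time. Hence no $\Gamma$-$\liminf$ inequality and no integral compactness criterion are required.

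\subsubsection*{\bf Main result}
We prove \cite[Thm.~3.6]{RSSS19}, whose full statement is Theorem~\ref{th:main} below. For a fixed initial datum it reads as follows.

\begin{theorem}
Let $\phi$ satisfy the lower semicontinuity, compactness, and coercivity conditions of Property~\ref{lscc}. Let $\phi(\bar u)<\infty$, and let $u_\eps$ minimize $\calI_\eps$ among the curves issuing from $\bar u$. Then every sequence $\eps_k\downarrow0$ has a subsequence along which $u_{\eps_k}$ converges pointwise to a solution of \eqref{edi-intro}. If $\rls$ is an upper gradient, the limit is a curve of maximal slope.
\end{theorem}

The only result of metric analysis that we quote is the existence and minimality of the metric derivative. Several ingredients are adapted from earlier work, although we prove them all. Identity \eqref{id-intro} is \cite[Prop.~4.3]{RSSS19}, and exponentially weighted tails of minimizers also occur in \cite{ST12,GQ26}. Lemmas~\ref{le:ascoli} and~\ref{le:lower} and the Gronwall argument in Proposition~\ref{pr:energy} are variants of \cite[Prop.~3.3.1]{AGS08} and of \cite[Thm.~2.6, Lemma~2.9, Cor.~4.4]{RSSS19}. The construction of descent curves by minimization over small balls goes back to \textsc{Marino, Saccon, \& Tosques} \cite{MST89}. Penalization by the distance is the device of \textsc{Ekeland} \cite{Eke74}, and \textsc{Drusvyatskiy, Ioffe, \& Lewis} \cite{DIL15} combined it with the Ascoli theorem to build descent curves in locally geodesic spaces. Our contribution is the observation that the crudest curve of this kind gives the sharp slope estimate for WED minimizers (Proposition~\ref{pr:slope}), together with the shortened limit passage.

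\subsubsection*{\bf Plan of the paper}
Section~\ref{s:setup} lists the assumptions and contains the compactness and descent lemmas. The theorem is stated in Section~\ref{s:wed}. In Section~\ref{s:cost} we derive two estimates for a single minimizer, and in Section~\ref{s:limit} we let $\eps\downarrow0$.

\section{Setting and preliminary lemmas}\label{s:setup}

Throughout, $(X,\sfd)$ is a complete metric space and $\phi:X\to(-\infty,\infty]$ has nonempty domain $D(\phi):=\{\phi<\infty\}$. The word \emph{bounded} always refers to $\sfd$, and $s\wedge t:=\min\{s,t\}$.

\subsection{The metric-topological assumptions}
As in \cite[Sec.~2.3]{RSSS19}, the space $X$ also carries a Hausdorff topology $\sigma$, not necessarily metrizable, with the following properties.
\begin{itemize}
\item[(MT1)] If $x_n\sto x$ and $y_n\sto y$, then $\sfd(x,y)\le\liminf_n\sfd(x_n,y_n)$.
\item[(MT2)] Given a $\sigma$-open set $U$ and $x\in U$, one can find a $\sigma$-open set $V\ni x$ and $\delta>0$ such that $U$ contains every $y$ with $\sfd(y,V)<\delta$.
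\end{itemize}
An immediate consequence of (MT2) is
\begin{equation}\label{close}
x_n\sto x,\quad \sfd(x_n,y_n)\to0\qquad\Longrightarrow\qquad y_n\sto x.
\end{equation}
In particular, $\sfd$-convergence implies $\sigma$-convergence. We always assume that $\phi$ has the following property.

\begin{property}[LSCC]\label{lscc}\leavevmode
\begin{description}
\item[Lower semicontinuity] If $(x_n)_n$ is bounded and $x_n\sto x$, then $\phi(x)\le\liminf_n\phi(x_n)$.
\item[Compactness] If $(x_n)_n$ is bounded and $\sup_n\phi(x_n)<\infty$, then $(x_n)_n$ has a $\sigma$-convergent subsequence.
\item[Coercivity] For some $x_*\in X$ and $\sfA,\sfB\ge0$ we have $\phi\ge-\sfA-\sfB\,\sfd^2(\cdot,x_*)$ on $X$.
\end{description}
\end{property}

Note that $\phi$ is then lower semicontinuous with respect to $\sfd$, hence Borel.

\subsection{Curves, slopes, and upper gradients}
A curve $w:[0,\infty)\to X$ belongs to $\AC^2_\loc([0,\infty);X)$ if, for some $m\in L^2_\loc([0,\infty))$,
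\begin{equation}\label{ac}
\sfd(w(s),w(t))\le\int_s^tm(r)\dd r\qquad\text{for all }0\le s\le t.
\end{equation}
In this case the metric derivative $|w'|(t):=\lim_{s\to t}\sfd(w(s),w(t))/|s-t|$ exists almost everywhere and is the smallest admissible $m$, see \cite[Thm.~1.1.2]{AGS08}.

The \emph{local slope} and the \emph{relaxed slope} at $x\in D(\phi)$ are
\begin{gather*}
\ls(x):=\limsup_{\sfd(y,x)\to0}\frac{(\phi(x)-\phi(y))^+}{\sfd(x,y)},\\
\rls(x):=\inf\Big\{\liminf_{n\to\infty}\ls(x_n):\ x_n\sto x,\ (x_n)_n\text{ bounded},\ \sup_n\phi(x_n)<\infty\Big\},
\end{gather*}
with $\ls(x)=0$ if $x$ is isolated. Both are set equal to $\infty$ outside $D(\phi)$.

A function $g:X\to[0,\infty]$, measurable along absolutely continuous curves, is a \emph{moderated upper gradient} for $\phi$ if
\begin{equation}\label{ug}
|\phi(w(t))-\phi(w(s))|\le\int_s^tg(w(r))\,|w'|(r)\dd r
\end{equation}
for every absolutely continuous $w:[s,t]\to X$ such that $\phi\circ w$ is bounded and the integral is finite. This covers the strong upper gradients of \cite{AGS08} and the $L^\infty$-moderated ones of \cite{RSSS19}. A curve $u\in\AC^2_\loc([0,\infty);X)$ is a \emph{curve of maximal slope} with respect to $g$ if $\phi\circ u$ is locally absolutely continuous on $[0,\infty)$ and
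\[
-(\phi\circ u)'=|u'|^2=g^2(u)\qquad\text{a.e.\ in }(0,\infty).
\]

\subsection{A compactness lemma}
The following form of the Ascoli theorem will be applied twice, once to step functions and once to WED minimizers.

\begin{lemma}\label{le:ascoli}
Let $w_n:[0,\infty)\to X$ and $m\in L^2_\loc([0,\infty))$. Suppose that $(w_n(0))_n$ is bounded, that $\sup_n\phi(w_n(t))<\infty$ for all $t$ in a dense set, and that
\[
\limsup_{n\to\infty}\sfd(w_n(s),w_n(t))\le\int_s^tm(r)\dd r\qquad\text{for all }0\le s\le t.
\]
Then there is a curve $w$ satisfying \eqref{ac} such that, along a subsequence, $w_n(t)\sto w(t)$ for every $t\ge0$.
\end{lemma}

\begin{proof}
The sequence $(w_n(t))_n$ is bounded for each $t$. By the compactness assumption and a diagonal argument, a subsequence $\sigma$-converges at every point of a countable dense set $S\subset[0,\infty)$. By (MT1), the limit $w$ satisfies \eqref{ac} for $s,t\in S$. Since $X$ is complete, $w$ extends to a curve on $[0,\infty)$ satisfying \eqref{ac}.

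Now let $t\ge0$, let $U\ni w(t)$ be $\sigma$-open, and take $V\ni w(t)$ and $\delta$ from (MT2). As $w$ is $\sigma$-continuous, there is $s\in S$ with $s>t$, $w(s)\in V$, and $\int_t^sm\dd r<\delta$. For large $n$ in the subsequence we have $w_n(s)\in V$ and $\sfd(w_n(t),w_n(s))<\delta$. Hence $w_n(t)\in U$.
\end{proof}

\subsection{Descent at a constant rate}

\begin{lemma}\label{le:descent}
Let $x\in D(\phi)$ and $a,\theta>0$. Suppose that
\begin{equation}\label{steep}
\ls(y)>a\qquad\text{whenever}\quad\sfd(x,y)\le a\theta\quad\text{and}\quad\phi(y)\le\phi(x).
\end{equation}
Then there is a Lipschitz curve $\gamma:[0,\infty)\to X$ with $\gamma(0)=x$ and
\begin{equation}\label{descent}
|\gamma'|\le a\mathbf 1_{[0,\theta]}\ \text{ a.e.},\qquad\phi(\gamma(t))\le\phi(x)-a^2(t\wedge\theta)\ \text{ for all }t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $n\ge1$ and put $\tau:=\theta/n$, $x_0:=x$. For $j=0,\dots,n-1$, let $x_{j+1}$ minimize
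\[
y\mapsto\phi(y)+a\,\sfd(x_j,y)\qquad\text{on the ball }\{y:\sfd(x_j,y)\le a\tau\}.
\]
A minimizer exists by the direct method: a minimizing sequence is bounded and has energy bounded above, so Property~\ref{lscc} and (MT1) apply. Comparison with $y=x_j$ gives
\begin{equation}\label{step}
\phi(x_{j+1})+a\,\sfd(x_j,x_{j+1})\le\phi(x_j).
\end{equation}
Thus $\phi(x_{j+1})\le\phi(x)$ and $\sfd(x,x_{j+1})\le a\theta$, so that $\ls(x_{j+1})>a$ by \eqref{steep}.

This forces $\sfd(x_j,x_{j+1})=a\tau$. Otherwise every $y$ close to $x_{j+1}$ would lie in the ball, and minimality would give
\[
\phi(x_{j+1})-\phi(y)\le a\,\sfd(x_j,y)-a\,\sfd(x_j,x_{j+1})\le a\,\sfd(x_{j+1},y),
\]
whence $\ls(x_{j+1})\le a$. Summing \eqref{step}, we obtain $\phi(x_j)\le\phi(x)-a^2j\tau$ for $0\le j\le n$.

The step function $w_n(t):=x_{\lfloor(t\wedge\theta)/\tau\rfloor}$ therefore satisfies $w_n(0)=x$ and, for $0\le s\le t$,
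\[
\sfd(w_n(s),w_n(t))\le a\,(t\wedge\theta-s\wedge\theta)+a\tau,\qquad\phi(w_n(t))\le\phi(x)-a^2(t\wedge\theta)+a^2\tau.
\]
Let $n\to\infty$. Lemma~\ref{le:ascoli}, with $m=a\mathbf 1_{[0,\theta]}$, provides a limit curve $\gamma$, and \eqref{descent} follows from \eqref{ac} and the lower semicontinuity of $\phi$.
\end{proof}

\section{The WED functional and the convergence theorem}\label{s:wed}

Since only small $\eps$ matter, we assume from now on that $8\sfB\eps\le1$. The admissible curves issuing from $x\in X$ form the set
\[
\CC_\eps(x):=\Big\{w\in\AC^2_\loc([0,\infty);X):\ w(0)=x,\ \int_0^\infty\rme^{-t/\eps}|w'|^2(t)\dd t<\infty\Big\}.
\]
We write $\calM_\eps(x)$ for the set of minimizers of the functional \eqref{wed} in $\CC_\eps(x)$.

\begin{lemma}\label{le:lower}
For every $w\in\CC_\eps(x)$, the negative part of the integrand in \eqref{wed} is integrable, and
\[
\calI_\eps[w]\ge-\sfA-2\sfB\,\sfd^2(x,x_*).
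\]
\end{lemma}

\begin{proof}
Let $\rho(t):=\sfd(x,x_*)+\int_0^t|w'|\dd s$, so that $\phi(w)\ge-\sfA-\sfB\rho^2$. By Young's inequality,
\[
\big(\rme^{-t/\eps}\rho^2\big)'=\rme^{-t/\eps}\Big(2\rho|w'|-\frac{\rho^2}\eps\Big)\le\rme^{-t/\eps}\Big(2\eps|w'|^2-\frac{\rho^2}{2\eps}\Big).
\]
Integrating over $(0,T)$, dropping the nonnegative boundary term at $T$, and letting $T\to\infty$, we get
\[
\frac1\eps\int_0^\infty\rme^{-t/\eps}\rho^2\dd t\le2\,\sfd^2(x,x_*)+4\eps\int_0^\infty\rme^{-t/\eps}|w'|^2\dd t<\infty.
\]
Both claims follow, because $4\sfB\eps\le\frac12$.
\end{proof}

We can now state the main result. Its proof is given in Section~\ref{s:limit}.

\begin{theorem}[{\cite[Thm.~3.6]{RSSS19}}]\label{th:main}
Assume {\rm(MT1)}, {\rm(MT2)}, and Property~\ref{lscc}. Let $\bar u_\eps,\bar u\in D(\phi)$ satisfy
\begin{equation}\label{data}
\sup_\eps\sfd(\bar u_\eps,\bar u)<\infty,\qquad\bar u_\eps\sto\bar u\quad\text{and}\quad\phi(\bar u_\eps)\to\phi(\bar u)\quad\text{as }\eps\downarrow0,
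\end{equation}
and let $u_\eps\in\calM_\eps(\bar u_\eps)$. Then every sequence $\eps_k\downarrow0$ has a subsequence along which $u_{\eps_k}(t)\sto u(t)$ for all $t\ge0$, where $u\in\AC^2_\loc([0,\infty);X)$, $u(0)=\bar u$, and
\begin{equation}\label{edi}
\int_0^t\Big(\frac12|u'|^2(s)+\frac12\rls^2(u(s))\Big)\dd s+\phi(u(t))\le\phi(\bar u)\qquad\text{for all }t\ge0.
\end{equation}
If $\rls$ is moreover a moderated upper gradient, then $u$ is a curve of maximal slope with respect to $\rls$.
\end{theorem}

If $\rls\circ u$ is not known to be measurable, the integral in \eqref{edi} is understood as an upper integral. The proof establishes the inequality for a measurable majorant of the integrand.

\section{The remaining cost of a minimizer and its properties}\label{s:cost}

In this section $\eps$, $x\in D(\phi)$, and $u\in\calM_\eps(x)$ are fixed. Comparison with the constant curve gives $\calI_\eps[u]\le\phi(x)$. By Lemma~\ref{le:lower}, the integrand of $\calI_\eps[u]$ is therefore in $L^1(0,\infty)$. For $t\ge0$ we set
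\begin{equation}\label{vh}
\begin{aligned}
v(t)&:=\calI_\eps[u(t+\cdot)]=\rme^{t/\eps}\int_t^\infty\rme^{-s/\eps}\Big(\frac12|u'|^2(s)+\frac1\eps\phi(u(s))\Big)\dd s,\\
h(t)&:=\frac{\phi(u(t))-v(t)}\eps.
\end{aligned}
\end{equation}
Given $w\in\CC_\eps(u(t))$, the curve that follows $u$ up to time $t$ and then follows $w(\cdot-t)$ belongs to $\CC_\eps(x)$. Its cost is $\calI_\eps[u]+\rme^{-t/\eps}(\calI_\eps[w]-v(t))$. Hence, by minimality,
\begin{equation}\label{tail}
v(t)\le\calI_\eps[w]\qquad\text{for all }t\ge0\text{ and }w\in\CC_\eps(u(t)).
\end{equation}
We shall use \eqref{tail} with two competitors only: a constant curve and the curve of Lemma~\ref{le:descent}.

\begin{proposition}[Energy identity and a priori bound]\label{pr:energy}
We have $h\ge0$ and, for all $t\ge0$,
\begin{gather}
\int_0^t\Big(\frac12|u'|^2+h\Big)\dd s+v(t)=v(0)\le\phi(x),\label{identity}\\
\int_0^t\Big(\frac12|u'|^2+h\Big)\dd s\le2K\rme^{16\sfB t},\qquad\text{where }K:=\phi(x)+\sfA+4\sfB\,\sfd^2(x,x_*).\label{bound}
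\end{gather}
\end{proposition}

\begin{proof}
The choice $w\equiv u(t)$ in \eqref{tail} gives $h(t)\ge0$. By \eqref{vh}, the function $v$ is locally absolutely continuous and $v'=-\frac12|u'|^2-h$ almost everywhere. This proves \eqref{identity}.

Let $\rho(t):=\sfd(x,x_*)+\int_0^t|u'|\dd s$. Lemma~\ref{le:lower}, applied to $u(t+\cdot)$, gives $v\ge-\sfA-2\sfB\rho^2$. Thus $W:=v+\sfA+4\sfB\rho^2$ satisfies $W\ge2\sfB\rho^2$, $0\le W(0)\le K$, and
\[
W'\le-\frac12|u'|^2+8\sfB\rho|u'|\le32\sfB^2\rho^2\le16\sfB W\qquad\text{a.e.}
\]
Hence $W(t)\le K\rme^{16\sfB t}$. Since $v(0)-v(t)\le\phi(x)+\sfA+2\sfB\rho^2(t)\le K+W(t)$, we obtain \eqref{bound}.
\end{proof}

\begin{proposition}[Slope estimate]\label{pr:slope}
Let $t\ge0$ and $a>0$ satisfy $h(t)<\frac{a^2}2\big(1-\rme^{-1/\sqrt\eps}\big)$. Then there exists $y\in X$ with
\[
\sfd(u(t),y)\le a\sqrt\eps,\qquad\phi(y)\le\phi(u(t)),\qquad\ls(y)\le a.
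\]
\end{proposition}

\begin{proof}
Since $h(t)<\infty$, we have $u(t)\in D(\phi)$. If no such $y$ exists, Lemma~\ref{le:descent} applies at the point $u(t)$ with $\theta:=\sqrt\eps$ and yields a curve $\gamma\in\CC_\eps(u(t))$. Observe that
\[
\frac1\eps\int_0^\infty\rme^{-s/\eps}(s\wedge\theta)\dd s=\int_0^\theta\rme^{-s/\eps}\dd s=\eps\big(1-\rme^{-1/\sqrt\eps}\big).
\]
Therefore \eqref{tail} and \eqref{descent} give
\[
v(t)\le\calI_\eps[\gamma]\le\phi(u(t))+\Big(\frac{a^2}2-a^2\Big)\,\eps\big(1-\rme^{-1/\sqrt\eps}\big),
\]
which contradicts the assumption on $h(t)$.
\end{proof}

\section{The limit $\eps\downarrow0$ and the proof of Theorem~\ref{th:main}}\label{s:limit}

Write $u_k:=u_{\eps_k}$ and $\bar u_k:=\bar u_{\eps_k}$, and let $v_k,h_k$ be the corresponding functions \eqref{vh}.

\subsubsection*{\bf Step 1: compactness}
By \eqref{data} and \eqref{bound}, for every $T>0$ the functions $|u_k'|$ are bounded in $L^2(0,T)$ and the functions $h_k$ are bounded in $L^1(0,T)$. In particular $(u_k(t))_k$ is bounded for each $t$, and $\eps_kh_k\to0$ in $L^1(0,T)$. Passing to a subsequence, we may assume that
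\[
|u_k'|\rightharpoonup m\ \text{ weakly in }L^2(0,T)\text{ for all }T>0,\qquad\eps_kh_k(t)\to0\ \text{ for all }t\in G,
\]
where $G\subset(0,\infty)$ is a set of full measure on which every $h_k$ is finite. Since $v_k\le\phi(\bar u_k)$ by \eqref{identity}, the relation $\phi(u_k)=v_k+\eps_kh_k$ yields
\begin{equation}\label{good}
\sup_k\phi(u_k(t))<\infty\qquad\text{for all }t\in G.
\end{equation}
Moreover $\sfd(u_k(s),u_k(t))\le\int_s^t|u_k'|\dd r\to\int_s^tm\dd r$ for $s\le t$. By Lemma~\ref{le:ascoli}, along a further subsequence $u_k(t)\sto u(t)$ for all $t\ge0$, where $u\in\AC^2_\loc([0,\infty);X)$ and $|u'|\le m$ almost everywhere. As $\sigma$ is Hausdorff, $u(0)=\bar u$. Finally, by lower semicontinuity,
\begin{equation}\label{liminf-v}
\phi(u(t))\le\liminf_{k\to\infty}\phi(u_k(t))=\liminf_{k\to\infty}v_k(t)<\infty\qquad\text{for all }t\in G.
\end{equation}

\subsubsection*{\bf Step 2: the slope}
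Let $H:=\liminf_kh_k$, which is a measurable function. We claim that
\begin{equation}\label{liminf-h}
\frac12\rls^2(u(t))\le H(t)\qquad\text{for all }t\in G.
\end{equation}
Fix $t\in G$ and $a>0$ with $H(t)<a^2/2$. For infinitely many $k$, Proposition~\ref{pr:slope} applies to $u_k$ and gives points $y_k$ with
\[
\sfd(u_k(t),y_k)\le a\sqrt{\eps_k},\qquad\phi(y_k)\le\phi(u_k(t)),\qquad\ls(y_k)\le a.
\]
These points form a bounded sequence. Their energies are bounded above by \eqref{good}, and they $\sigma$-converge to $u(t)$ by \eqref{close}. Hence $\rls(u(t))\le a$ by the definition of the relaxed slope, and \eqref{liminf-h} follows.

\subsubsection*{\bf Step 3: the energy-dissipation inequality}
For $t\in G$ we take the lower limit in \eqref{identity}. We use the weak lower semicontinuity of the $L^2$ norm, Fatou's lemma for $h_k\ge0$, \eqref{liminf-v}, and \eqref{data}, and obtain
\[
\int_0^t\Big(\frac12m^2+H\Big)\dd s+\phi(u(t))\le\phi(\bar u).
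\]
This extends to every $t\ge0$ on approximating $t$ from above by points of $G$, because the integrand is nonnegative and $\phi\circ u$ is lower semicontinuous. Together with $|u'|\le m$ and \eqref{liminf-h}, it proves \eqref{edi}.

\subsubsection*{\bf Step 4: maximal slope}
Suppose that $g:=\rls$ is a moderated upper gradient. By \eqref{edi} and coercivity, $\phi\circ u$ is locally bounded and $g(u)|u'|$ is locally integrable on $[0,\infty)$. Then \eqref{ug} and \eqref{edi} give, for every $t\ge0$,
\[
\phi(\bar u)-\phi(u(t))\le\int_0^tg(u)|u'|\dd s\le\int_0^t\Big(\frac12|u'|^2+\frac12g^2(u)\Big)\dd s\le\phi(\bar u)-\phi(u(t)).
\]
All these inequalities are thus equalities. It follows that $|u'|=g(u)$ almost everywhere and that $\phi(u(t))=\phi(\bar u)-\int_0^t|u'|^2\dd s$ for all $t\ge0$. Hence $u$ is a curve of maximal slope.\qed

\begin{remark}
As in \cite{RSSS19}, the theorem concerns a given family of minimizers. Their existence for small $\eps$ is a separate result, proved by the direct method in \cite[Thm.~3.2]{RSSS19} and not used above. Combined with it, the present proof produces solutions of \eqref{edi} without appealing to any earlier existence theorem for gradient flows. The only time discretization left is the one in Lemma~\ref{le:descent}, which needs neither De Giorgi's variational interpolation nor the Moreau--Yosida approximation.
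\end{remark}

\end{document}
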